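\documentclass[a4paper,12pt]{article}

\usepackage[top=3.0cm,bottom=3.0cm,left=2.25cm,right=2.25cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prob}[lem]{Problem}
\newcommand{\rep}{\operatorname{rep}}

\begin{document}
\title{A short proof for equating three degrees of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short, self-contained proof of a theorem of Liu and Zeng: in any graph of order at least 5, three equal degrees can be created by deleting at most 3 vertices. The same argument shows that 2 deletions suffice, except for exactly one graph of each order divisible by 4.
\end{abstract}

\section{Introduction}\label{Intro}
Throughout, graphs are finite and simple. The \emph{repetition number} $\rep(G)$ of a graph $G$, introduced by Caro and West \cite{CW}, is the largest number of vertices of $G$ that share a degree. Every graph of order at least two has two equal degrees, but arbitrarily large graphs fail to have three.

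Caro, Shapira and Yuster \cite{CSY} showed that a bounded number of vertex deletions always produces $k$ equal degrees in a large graph. They defined $C(k)$ as the least $C$ such that deleting at most $C$ vertices from any $n$-vertex graph can leave a graph with repetition number at least $\min\{k,n-C\}$, and they proved that $\Omega(k\log k)\le C(k)\le(8k)^k$. For $k=3$ they obtained $3\le C(3)\le6$ and raised the following problem.

\begin{prob}[Caro, Shapira and Yuster \cite{CSY}]\label{Prob}
What is the value of $C(3)$?
\end{prob}

After improvements of the upper bound by Kogan and by Sun, Hou and Zeng (see the references in \cite{LZ}), Problem \ref{Prob} was settled by Liu and Zeng.

\begin{thm}[Liu and Zeng \cite{LZ}]\label{Delete3}
Every graph $G$ of order at least $5$ has a set $X$ of at most $3$ vertices such that $\rep(G-X)\ge3$. Moreover, $C(3)=3$.
\end{thm}

The proof in \cite{LZ} is the only earlier one we know of. It uses three lemmas of Sun, Hou and Zeng on eight types of ``feasible'' triples, a further lemma on four vertices of degrees $d,d,d+2,d+2$, and a case analysis comparing the repeated degrees with the missing degrees modulo $n-1$.

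We keep from \cite{LZ} the idea of comparing repeated and missing degrees, but carry it out by one explicit rule: \emph{send a repeated degree $d$ to $d+1$ if its two vertices are adjacent, and to $d-1$ otherwise}. Unless two deletions already suffice, this is an injection into the missing degrees, and the pigeonhole principle then identifies the vertices to delete. Feasible triples are not needed, and no outside result is used.

The argument also finds all graphs that need the third deletion. For a graph $F$, possibly with no vertices, let $P_4\circ F$ be obtained from $F$ by adding a path $axyb$ on four new vertices and joining $x$ and $y$ to every vertex of $F$. This is a case of the composition of Tyshkevich \cite{Tys}. Put $H_1=P_4$ and $H_k=P_4\circ H_{k-1}$ for $k\ge2$, so that $H_k$ has $4k$ vertices. To our knowledge, the following result is new.

\begin{thm}\label{Delete2}
A graph $G$ of order at least $4$ has a set $X$ of at most $2$ vertices such that $\rep(G-X)\ge3$ if and only if $G$ is not isomorphic to any $H_k$.
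\end{thm}

\noindent\textbf{Notation}. We write $N(v)$ and $d(v)$ for the neighborhood and the degree of a vertex $v$ before any deletion, and $N[v]=N(v)\cup\{v\}$. A \emph{leaf} is a vertex of degree 1. The number of edges between disjoint vertex sets $S$ and $T$ is $e(S,T)$, and $\overline G$ is the complement of $G$. In $P_4\circ F$, the added path is always called $axyb$.

\section{Resistant graphs and related lemmas}\label{Resistant}
Call a graph $G$ \emph{resistant} if $\rep(G-X)\le2$ for every set $X$ of at most two vertices. Two vertices have equal degrees in $G-X$ if and only if they do in $\overline G-X$. Hence the complement of a resistant graph is resistant.

Our first lemma is a deletion step from the proof of \cite[Proposition 4.1]{CSY}. It also appears, in terms of feasible triples, in \cite{LZ}.

\begin{lem}\label{Missing}
Let $u$ and $v$ be two vertices of degree $d$ in a resistant graph $G$. If $uv\notin E(G)$, then no vertex has degree $d-1$. If $uv\in E(G)$, then no vertex has degree $d+1$.
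\end{lem}
\begin{proof}[\bf Proof]
The second statement is the first one applied to $\overline G$. So suppose that $uv\notin E(G)$ and $d(w)=d-1$. Since $|N(u)\setminus\{w\}|>|N(w)\setminus\{u\}|$, the vertex $u$ has a neighbor $u'\notin N[w]$. Likewise, $v$ has a neighbor $v'\notin N[w]$. As $uv\notin E(G)$, neither $u'$ nor $v'$ lies in $\{u,v,w\}$. If one of $u',v'$ is adjacent to both $u$ and $v$, delete that vertex; otherwise, delete both. Then $u,v,w$ all have degree $d-1$, a contradiction.
\end{proof}

The key lemma of \cite{LZ} treats many configurations with degrees $d,d,d+2,d+2$. We need only one of them. For this one, a double count similar to the last step of that lemma is the whole proof, and two deletions are enough.

\begin{lem}\label{Collision}
A resistant graph cannot contain both two adjacent vertices $u,v$ of degree $d$ and two nonadjacent vertices $x,y$ of degree $d+2$.
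\end{lem}
\begin{proof}[\bf Proof]
Suppose that it does, and let $W$ be the set of the other vertices. For $w\in W$, put $g(w)=|N(w)\cap\{x,y\}|-|N(w)\cap\{u,v\}|$. With $m=e(\{u,v\},\{x,y\})$, we have
\begin{equation}\label{Six}
\sum_{w\in W}g(w)=(2d+4-m)-(2d-2-m)=6.
\end{equation}
For $s\in\{u,v\}$ and $t\in\{x,y\}$, let
\[
A_s=\big(W\cap N(x)\cap N(y)\big)\setminus N(s)
\quad\text{and}\quad
B_t=\big(W\cap N(t)\big)\setminus\big(N(u)\cup N(v)\big).
\]
Deleting two vertices of $A_s$ would leave $s,x,y$ with degree $d$, and deleting two vertices of $B_t$ would leave $u,v,t$ with degree $d$. So each of these four sets has at most one element. A vertex with $g(w)=1$ lies in one of the four sets, and a vertex with $g(w)=2$ lies in all of them. Hence $\sum_{w\in W}g(w)\le|A_u|+|A_v|+|B_x|+|B_y|\le4$, contrary to \eqref{Six}.
\end{proof}

We now apply the rule stated in the introduction.

\begin{lem}\label{Main-Lem}
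Let $G$ be a resistant graph of order $n\ge4$ such that neither $G$ nor $\overline G$ has an isolated vertex. Then $G=P_4\circ F$ for some graph $F$. If $n\ge5$, then some vertex of $F$ has degree at most $3$ in $G$.
\end{lem}
\begin{proof}[\bf Proof]
All degrees lie in $\{1,\ldots,n-2\}$, and each occurs at most twice. Label every vertex by its degree. Then, for each pair of vertices with the same degree $d$, change the label of one of them to $d+1$ if they are adjacent, and to $d-1$ otherwise. A changed label differs from every unchanged label by Lemma \ref{Missing}, and from every other changed label by Lemma \ref{Collision}. Thus the $n$ labels are distinct, so they are exactly $0,1,\ldots,n-1$.

The labels $0$ and $n-1$ must be changed labels. Hence $G$ has two leaves $a,b$ and two adjacent vertices $x,y$ of degree $n-2$. Each of $x,y$ is nonadjacent to just one other vertex, and so has a neighbor in $\{a,b\}$. As $a$ and $b$ are leaves, we may assume that $N(a)=\{x\}$ and $N(b)=\{y\}$. Then $x$ and $y$ are adjacent to all the remaining vertices, that is, $G=P_4\circ F$.

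The vertices $a,b,x,y$ carry the labels $0,1,n-2,n-1$. So if $n\ge5$, then the vertex labeled $2$ lies in $F$, and its degree is at most $3$.
\end{proof}

The last lemma is not needed for the upper bound. The bound $C(3)\ge3$, which follows from it, is due to Caro, Shapira and Yuster \cite{CSY}.

\begin{lem}\label{Lower}
For every $k\ge1$, the graph $H_k$ is resistant.
\end{lem}
\begin{proof}[\bf Proof]
The complement of $P_4\circ F$ is $P_4\circ\overline F$, with the roles of $\{a,b\}$ and $\{x,y\}$ interchanged. So every $H_k$ is self-complementary. It also has no isolated vertex and exactly two leaves, whose neighbors are different.

We use induction on $k$, the case $H_1=P_4$ being clear. Let $k\ge2$, and suppose that $T$ is a set of three vertices with equal degrees in $H_k-X$, where $|X|\le2$. All vertices of $H_{k-1}$ have the same neighbors on the path $axyb$, so $T\not\subseteq V(H_{k-1})$ by induction. By symmetry and complementation, we may assume that $a\in T$. Then $x,y\notin T$, since $d(x)=d(y)=4k-2>d(a)+2$. Hence $T$ meets $H_{k-1}$.

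Let $w\in T\cap V(H_{k-1})$. As $N(a)=\{x\}\subseteq N(w)$, the set $X$ contains $N(w)\setminus\{x\}$. Thus $w$ is a leaf of $H_{k-1}$ and $X=\{y,w'\}$, where $w'$ is the neighbor of $w$ in $H_{k-1}$. This can hold for only one vertex $w$, so $T=\{a,b,w\}$. But $a$ and $b$ have degrees $1$ and $0$ in $H_k-X$, a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{Delete3} and \ref{Delete2}}
Both theorems follow quickly from Lemma \ref{Main-Lem}.

\begin{proof}[\bf Proof of Theorem \ref{Delete3}]
Suppose that $G$ is a counterexample to the first statement with the least order $n\ge5$. Then $G$ is resistant, and $\overline G$ is also a counterexample.

Assume that $G$ has an isolated vertex $z$. If $n\ge6$, then $G-z$ is a smaller counterexample. If $n=5$, then either $G-z$ is complete or $z$ lies in an independent triple, so two deletions leave a regular graph on three vertices. Hence $G$ has no isolated vertex, and the same holds for $\overline G$.

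By Lemma \ref{Main-Lem}, $G=P_4\circ F$ and some $w\in V(F)$ has $|N(w)|\le3$. The set $N(w)$ contains $x$ and $y$, but not $a$ or $b$. Therefore $a,b,w$ all have degree $0$ in $G-N(w)$, a contradiction.

This gives $C(3)\le3$, since $\min\{3,n-3\}\le1$ for $n\le4$. The graph $H_2$ has $8$ vertices and is resistant by Lemma \ref{Lower}, so $C(3)=3$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Delete2}]
In view of Lemma \ref{Lower}, it remains to show that every resistant graph $G$ of order $n\ge4$ is some $H_k$. We use induction on $n$.

Assume that $G$ has an isolated vertex $z$. If $n=4$, then $G$ contains a triangle or an independent triple, and so is not resistant. If $n\ge5$, then $G-z$ is resistant and hence is some $H_k$. Deleting its vertices $x,y$ then isolates $a,b,z$, a contradiction. So $G$ has no isolated vertex, and neither does $\overline G$.

By Lemma \ref{Main-Lem}, $G=P_4\circ F$, and we are done if $n=4$. Let $n\ge5$. Every vertex of $F$ has exactly two neighbors outside $F$, so $F$ is resistant. No vertex $w$ is isolated in $F$, as otherwise deleting $x,y$ would isolate $a,b,w$. Since $\overline G\cong P_4\circ\overline F$, no vertex is isolated in $\overline F$ either. This is impossible if $F$ has one, two or three vertices. Thus $F\cong H_k$ for some $k$ by induction, and $G\cong H_{k+1}$.
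\end{proof}

\section{Concluding remarks}
Caro, Shapira and Yuster \cite{CSY} checked by computer that their example for $C(3)\ge3$ has the least possible order. Theorem \ref{Delete2} shows without computation that, among graphs with at least 5 vertices, $H_2$ is the unique smallest one that needs three deletions.

Our labeling relies on each degree occurring at most twice, so that a single adjacency decides which way a label moves. We do not know a corresponding rule for three vertices of equal degree, and the argument gives no new bound on $C(k)$ for $k\ge4$.

One may also require the $k$ equal degrees to be the maximum degree of the remaining graph. Caro and Yuster \cite{CY} conjectured that $O(\sqrt n)$ deletions suffice for each fixed $k$, and a proof is given in a recent preprint of Liu and Zeng \cite{LZ2}.

\end{document}
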